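\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\Tw}{T_{\mathrm w}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wc}{\mathrm{w}c}
\newcommand{\wu}{\mathrm{w}u}
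\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wGr}{\mathrm{wGr}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Quantum cohomology of weighted flag varieties]{Equivariant quantum cohomology of weighted Grassmannians and weighted flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the formula and the positivity theorem of Abe--Matsumura for weighted Schubert structure constants to the equivariant orbifold quantum cohomology of every weighted flag variety. In the basis of Schubert classes of the twisted sectors, both hold below an explicit bound on the degree, and we show that positivity can fail at the bound. For weighted Grassmannians, and more generally in the simply laced minuscule case, we also treat all degrees. There the quantum cohomology ring is isomorphic to the unweighted one, and a canonical correction of the Schubert basis has positive structure constants in every degree. This gives a presentation of the quantum cohomology of every weighted Grassmannian.
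\end{abstract}

\maketitle

\section{Introduction}

The \emph{weighted Grassmannian} $\wGr(d,n)$ of Corti--Reid \cite{CR} is a quotient by $\C^\times$ of the punctured cone over $\Gr(d,n)$. It depends on integers $0\le w_1\le\dots\le w_n$ and $a\ge1$, and the Pl\"ucker coordinate indexed by a $d$-subset $v$ has weight $w_v=a+\sum_{i\in v}w_i$. Abe--Matsumura \cite{AM} expressed the structure constants of its equivariant cohomology through those of $\Gr(d,n)$. They deduced that these constants are polynomials with non-negative coefficients in certain parameters $\wu_i$, in analogy with Graham's theorem \cite{Gra}. Graham--Larson \cite{GL} identified the parameters as \emph{weighted roots} and proved a finer positivity theorem for all weighted flag varieties. Type $A$ flag orbifolds are studied in \cite{ANQ}, and integral cohomology and $K$-theory, mainly for divisive weights, in \cite{BS,Bra}.

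In this paper we obtain the formula and the positivity for Gromov--Witten invariants. The structure constants of \cite{AM} and \cite{GL} are the invariants of degree zero with untwisted insertions. The closest earlier results in positive degree are Mihalcea's Chevalley rule and positivity theorem for unweighted flag varieties \cite{Mi1,Mi2}, which we use, and the computation for weighted projective spaces by Coates--Corti--Lee--Tseng \cite{CCLT}. The arguments of \cite{AM,GL} rest on the fact that the weighted and unweighted spaces are quotients of one cone, which identifies their equivariant cohomology rings. Their spaces of stable maps are not identified in this way, and most of our work goes into comparing the two quantum products.

We now describe the results. Let $X=G/P$, and let $\cX$ be an associated weighted flag variety, regarded as a stack with an action of a torus $\Tw$. The ring $QH_T^*(X)$ has the basis $\sigma_\lambda=Q^\beta\sigma_v$, indexed by pairs $\lambda=(\beta,v)$ of an effective curve class and a fixed point. In Section \ref{sec:def} we define the equivariant quantum cohomology ring $\cA$ of $\cX$. We attach to $\lambda$ a rational degree $\delta_\lambda$ and an element $S_\lambda\in\cA$, which is a Novikov monomial of degree $\delta_\lambda$ times a Schubert class of a sector. We also define a number $\delta_0$. For $\wGr(d,n)$,
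\[
\delta_{(k,v)}=\frac{k}{w_v},\qquad \delta_0=\frac1{w_n-w_1},
\]
and the $S_{(0,v)}$ are the weighted Schubert classes of \cite{AM}. Let $\cA_{\ge\delta_0}$ be the ideal of terms of Novikov degree at least $\delta_0$.

In Section \ref{sec:chev} we prove a quantum Chevalley rule for $\cX$ by localization. In Section \ref{sec:comp} we use it to compare the rings.

\vspace{0.1in}
\noindent{\bf Theorem A} (Theorems \ref{thm:small}, \ref{thm:all}). For every weighted flag variety, $\sigma_\lambda\mapsto S_\lambda$ defines a homomorphism of $H^*(B\Tw)$-algebras $QH_T^*(X)\to\cA/\cA_{\ge\delta_0}$. If $X$ is a simply laced minuscule variety in its minimal embedding, then for all weights this map lifts to a canonical isomorphism
\[
\widehat\Psi:QH_T^*(X)\xrightarrow{\ \cong\ }\cA .
\]

\vspace{0.05in}
\noindent The second assertion covers Grassmannians, spinor varieties, even-dimensional quadrics and the two exceptional minuscule varieties. For Grassmannians we also identify the Novikov variable $q$.

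\vspace{0.1in}
\noindent{\bf Corollary B} (Corollary \ref{cor:pres}). The ring $\cA$ of $\wGr(d,n)$ is generated by $y_1,\dots,y_n,Q$ and the coefficients of monic polynomials $p(t),\bar p(t)$ of degrees $d,n-d$, subject to $p(t)\bar p(t)=\prod_i(t+y_i)+(-1)^dQ$. In this ring,
\[
q=Q^a\prod_{i=1}^n\big((-1)^dp(-y_i)\big)^{w_i}.
\]

\vspace{0.05in}
In Section \ref{sec:pos} we define polynomials $\wc_{\lambda\mu}^\nu$ by an explicit sum \eqref{eq:formula} over walks in the quantum Bruhat graph. The following is our main theorem.

\vspace{0.1in}
\noindent{\bf Theorem C} (Theorems \ref{thm:main}, \ref{thm:pos}). For every weighted flag variety,
\[
S_\lambda*S_\mu\equiv\sum_\nu \wc_{\lambda\mu}^\nu S_\nu \pmod{\cA_{\ge\delta_0}},
\]
and each $\wc_{\lambda\mu}^\nu$ is a polynomial in the $\wu_i$ with non-negative coefficients. In the minuscule case of Theorem A, the classes $\widehat S_\lambda=\widehat\Psi(\sigma_\lambda)$ form a basis of $\cA$ whose structure constants are the $\wc_{\lambda\mu}^\nu$ in all degrees.

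\vspace{0.1in}
One would like the uncorrected basis $\{S_\lambda\}$ to be positive in all degrees. This is false, and the bound $\delta_0$ cannot be improved in general.

\vspace{0.1in}
\noindent{\bf Proposition D} (Proposition \ref{prop:sharp}). For $\wGr(d,n)$, the basis $\{S_\lambda\}$ has positive structure constants in all degrees if and only if $w_1=\dots=w_n$. If $w_n-w_1=1$, positivity already fails in degree $\delta_0$.

\vspace{0.1in}
The examples at the end show that the failure occurs with untwisted insertions, and also non-equivariantly. We do not know whether the isomorphism of Theorem A holds for every maximal parabolic subgroup, and we do not give a general expansion of $\widehat S_\lambda$ in the basis $\{S_\nu\}$.

\section{Weighted Flag Varieties and Quantum Schubert Classes}\label{sec:def}

Cohomology has rational coefficients, and a class in $H^{2k}$ is said to have degree $k$. We write $\{x\}$ for the fractional part of $x$. For a root $\gamma$, the symbol $[\gamma>0]$ is $1$ if $\gamma$ is positive and $0$ otherwise, and $[\gamma<0]=1-[\gamma>0]$.

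\subsection{The weighted flag variety}
Let $G$ be a connected reductive complex group with maximal torus and Borel subgroup $T\subset B$ and Weyl group $W$. The roots of $B$ are positive. Let $\omega$ be a dominant weight, $X=G/P\subset\PP(V_\omega)$ the highest weight orbit, and $Z\subset V_\omega\setminus\{0\}$ the cone over $X$. The torus $K=T\times\C^\times$ acts on $Z$, the second factor by scalars through a character $z$. Let $\ft^*\subset\fk^*$ be the rational character spaces of $T$ and $K$.

The fixed points $v\in X^T=W/W_P$ carry the Bruhat order, with minimum $\id$. The line over $v$ has weight $\omega_v=v\omega+z$. Let $R_v$ be the set of weights of $T_vX$. The Schubert class $\sigma_v=[\overline{B^-v}]\in H_T^*(X)$ has degree $l(v)=\#\{\gamma\in R_v:\gamma>0\}$. For $D\in H^2_T(X)$, let $D_v\in\ft^*$ be its restriction to $v$.

Fix a cocharacter $\chi$ of $K$ and put $w(\xi)=\langle\xi,\chi\rangle$ for $\xi\in\fk^*$. We assume
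\[
w_v:=w(\omega_v)>0\ \text{ for all }v,\qquad w(\alpha)\ge0\ \text{ for all roots }\alpha>0.
\]
The second condition can always be arranged by the choice of $B$. Define
\[
\cX=[Z/_{\!\chi}\,\C^\times],\qquad \delta_0=1/\max_\alpha w(\alpha)\in(0,\infty].
\]
A subtorus $\Tw\subset K$ complementary to the image of $\chi$ acts on $\cX$. As in \cite{AM,GL}, we identify
\begin{equation}\label{eq:classical}
H_T^*(X)=H_K^*(Z)=H_{\Tw}^*(\cX),\qquad \Lambda:=H^*(B\Tw)=\Sym(\ker w).
\end{equation}
Here $z$ becomes the hyperplane class of $X$, and $\omega_v$ restricts to zero at $v$. Hence $\xi\in\fk^*$ restricts at the fixed point $v$ of $\cX$ to
\[
\xi^v:=\xi-\frac{w(\xi)}{w_v}\,\omega_v\in\Lambda .
\]
For a root $\alpha$, this is the weighted root of \cite{GL}. The \emph{parameters} are $\wu_i=\alpha_i^{\id}$, where $\alpha_i$ runs over the simple roots. They are linearly independent, since $\xi\mapsto\xi^v$ is injective on $\ft^*$. We write $\F$ for the fraction field of $\Lambda$.

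A $T$-equivariant bundle on $X$ pulls back to $Z$ and descends to $\cX$. In this way $TX$ gives the class of $T\cX$ in equivariant $K$-theory, because both are quotients of $TZ$ by a trivial line bundle. Fix $s\in\fk^*$ with $w(s)=1$. It is an equivariant lift of $c_1(\cO(1))$. For $\bd\in H_2(\cX)$ put $|\bd|=\langle s,\bd\rangle$.

For $\wGr(d,n)$ we take $G=GL_n$, $V_\omega=\wedge^d\C^n$, $\chi=(w_1,\dots,w_n,a)$ and $\alpha_i=y_{i+1}-y_i$. Then $\id=\{n-d+1,\dots,n\}$, and the $\wu_i$ are those of \cite{AM}.

\subsection{Sectors and the quantum product}
The inertia stack of $\cX$ is the disjoint union of the sectors
\[
\cX_\delta=[Z^{g}/\C^\times],\qquad g=\chi(e^{-2\pi i\delta}),\quad \delta\in\Q/\Z .
\]
The point $v$ lies in $\cX_\delta$ if and only if $\delta w_v\in\Z$. A line bundle with class $D$ then has age $\{-\delta w(D_v)\}$ there.

Each component of $\cX_\delta$ comes from a component $F$ of $X^g$. This is a flag variety of the connected centralizer $G_g$, and \eqref{eq:classical} applies to it. The closures of the orbits of $v$ under $B^-\cap G_g$ and $B\cap G_g$ define the \emph{Schubert class} $\Omega_{\delta,v}$ and the \emph{opposite Schubert class} $\check\Omega_{\delta,v}$ in $H^*_{\Tw}(\cX_\delta)$. Their restrictions to a fixed point $u$ vanish unless $u\in F$ and $u\ge v$, respectively $u\le v$. Each family is a $\Lambda$-basis, and $\int\Omega_{\delta,u}\check\Omega_{\delta,v}$ equals $1/w_v$ for $u=v$ and $0$ otherwise.

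We use the equivariant form of the orbifold Gromov--Witten theory of \cite{AGV}, normalized as in \cite[\S2]{CCLT}. The invariants lie in $\Lambda$ and satisfy the divisor equation. The small quantum product $*$ is commutative and associative. It is graded, when degrees are shifted by ages and $\deg q^{\bd}=\langle c_1(\cX),\bd\rangle$. The coefficient of $q^{\be}\Omega_{\delta,u}$ in $\phi*\phi'$ is
\begin{equation}\label{eq:gw}
w_u\,\langle\phi,\phi',\check\Omega_{-\delta,u}\rangle_{0,3,\be}.
\end{equation}
The term $\be=0$ is the Chen--Ruan product. For classes $\phi$ on $\cX_\delta$ and $\phi'$ on $\cX_{\delta'}$ it is a class on $\cX_{\delta+\delta'}$. Its restriction to $v$ vanishes unless $v$ lies in both sectors, and is then
\begin{equation}\label{eq:CR}
\phi|_v\,\phi'|_v\prod_{\gamma\in R_v}(\gamma^v)^{\{-\delta w(\gamma)\}+\{-\delta' w(\gamma)\}-\{-(\delta+\delta')w(\gamma)\}};
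\end{equation}
see \cite{GHK}.

On a twisted curve, the degree of a line bundle minus the sum of its ages at the markings is an integer. Applying this to $\cO(1)$, we see that a stable map of degree $\be$ with markings in sectors $\cX_{\delta_i}$ satisfies
\begin{equation}\label{eq:RR}
|\be|+\textstyle\sum_i\delta_i\in\Z .
\end{equation}
Let $\cA$ be the span of the homogeneous series $\sum q^{\bd}\phi_{\bd}$ with $|\bd|\ge0$ and $\phi_{\bd}\in H^*_{\Tw}(\cX_{|\bd|})$, having finitely many terms below any bound on $|\bd|$. By \eqref{eq:RR} it is a ring under $*$, and it records all the invariants \eqref{eq:gw}. For weighted projective spaces this form of the quantum cohomology appears in \cite[\S1]{CCLT}. The terms with $|\bd|\ge\delta$ form an ideal $\cA_{\ge\delta}$. We define $\cA_{>0}$ similarly and put $\cA_{\geq\infty}=0$.

\subsection{Quantum Schubert classes}
An \emph{index} is a pair $\lambda=(\beta,v)$, where $\beta\in H_2(X;\Z)$ is effective or zero and $v\in X^T$. Put
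\[
l(\lambda)=c_1(X)\cdot\beta+l(v),\qquad \delta_\lambda=\frac{z\cdot\beta}{w_v}.
\]
We call $\lambda$ \emph{small} if $\delta_\lambda<\delta_0$. Define a linear form $\bd_\lambda$ on $H_T^2(X)$ by
\begin{equation}\label{eq:d}
\langle D,\bd_\lambda\rangle=D\cdot\beta+\delta_\lambda\,w(D_v).
\end{equation}
For $\xi\in\fk^*$ we have $\langle\xi,\bd_\lambda\rangle=\delta_\lambda w(\xi)$, as one checks on $\ft^*$ and on $\omega_v$. So $\bd_\lambda\in H_2(\cX)$ and $|\bd_\lambda|=\delta_\lambda$. For fixed $v$, the map $\beta\mapsto\bd_{(\beta,v)}$ is additive and injective.

\begin{definition}
For $\lambda=(\beta,v)$, let $S_\lambda=q^{\bd_\lambda}\,\Omega_{\delta_\lambda,v}\in\cA$. We write $S_v$ for $S_{(0,v)}$.
\end{definition}

These elements are linearly independent over $\Lambda$. Adding the degree of $q^{\bd_\lambda}$, the age and the codimension gives
\begin{equation}\label{eq:deg}
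\deg S_\lambda=c_1(X)\cdot\beta+\sum_{\gamma\in R_v}\lceil\delta_\lambda w(\gamma)\rceil+\#\{\gamma\in R_v:\gamma>0,\ \delta_\lambda w(\gamma)\in\Z\}.
\end{equation}

\begin{lemma}\label{lem:small}
Let $\lambda=(\beta,v)$ be small. Then $\deg S_\lambda=l(\lambda)$, and $\bd_{(\beta,u)}=\bd_\lambda$ for every fixed point $u$ in the component of $\cX_{\delta_\lambda}$ through $v$.
\end{lemma}
\begin{proof}
The number $\delta_\lambda w(\gamma)$ lies in $[0,1)$ for $\gamma>0$ and in $(-1,0]$ for $\gamma<0$. So $\gamma$ contributes $[\gamma>0]$ to \eqref{eq:deg}. The second claim is clear if $\beta=0$. Otherwise every root $\gamma$ of $G_g$ has $w(\gamma)=0$, so $\chi$ fixes $F$ pointwise. Hence $w_u$ and $w(D_u)$ do not depend on $u\in F^T$.
\end{proof}

\section{The Weighted Quantum Chevalley Rule}\label{sec:chev}

\subsection{The unweighted rule}
Each $\alpha\in R_v$ is the tangent weight of a unique $T$-stable curve $C$, which joins $v$ to $v'=s_\alpha v$. We have $v'<v$ if and only if $\alpha>0$. Put $c=z\cdot C>0$. Then $D_{v'}=D_v-(D\cdot C)\alpha$ for all $D$, and $\omega_{v'}=\omega_v+c\alpha$. A \emph{step} along $C$ is a pair of indices
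\begin{equation}\label{eq:step}
\lambda=(\beta,v),\qquad\lambda'=(\beta+mC,v'),\qquad m\in\Z,\quad m\ge[\alpha>0].
\end{equation}
It is an \emph{arrow}, written $\lambda\to\lambda'$, if $l(\lambda')=l(\lambda)+1$. Whenever we consider a step, the letters $\alpha,C,c,m$ refer to it.

Split $TX|_C$ into equivariant line bundles $N_0=TC,N_1,N_2,\dots$. Their degrees $n_j$ are non-negative, since $TX$ is globally generated. Their weights are $\gamma_j$ at $v$ and $\gamma_j'=\gamma_j-n_j\alpha$ at $v'$. Put
\begin{equation}\label{eq:k}
k_j=mn_j-[\gamma_j>0]-[\gamma'_j<0].
\end{equation}

\begin{lemma}\label{lem:step}
Let $(\lambda,\lambda')$ be a step.
\begin{enumerate}
\item We have $l(\lambda')\ge l(\lambda)+1$. Equality holds if and only if $k_0=0$ and $k_j=-1$ for all $j\ne0$, and then $m=[\alpha>0]$.
\item If $\lambda'$ is small, then $\delta_\lambda\le\delta_{\lambda'}$, with equality if and only if $m=\delta_{\lambda'}w(\alpha)=0$.
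\end{enumerate}
\end{lemma}
\begin{proof}
We have $l(\lambda')-l(\lambda)=\sum_j(k_j+1)$ and $k_0=2m-2[\alpha>0]\ge0$. If $\gamma_j>0>\gamma_j'$, then $n_j\ge1$ and $\alpha>0$, so $mn_j\ge1$. Hence $k_j\ge-1$ for all $j$, which proves (1). From $\delta_{\lambda'}w_{v'}-\delta_\lambda w_v=mc$ and $w_{v'}-w_v=c\,w(\alpha)$ we get
\begin{equation}\label{eq:diff}
(\delta_{\lambda'}-\delta_\lambda)w_v=c\,(m-\delta_{\lambda'}w(\alpha)),\qquad
(\delta_{\lambda'}-\delta_\lambda)w_{v'}=c\,(m-\delta_{\lambda}w(\alpha)).
\end{equation}
The first identity gives (2).
\end{proof}

Thus the arrows are those of the quantum Bruhat graph. With $\sigma_\lambda=Q^\beta\sigma_v$, the equivariant quantum Chevalley rule \cite{FW,Mi2} states that
\[
D*\sigma_\lambda=D_v\,\sigma_\lambda+\sum_{\lambda\to\lambda'}(D\cdot C)\,\sigma_{\lambda'}\qquad(D\in H^2_T(X)).
\]
We make $QH_T^*(X)$ a $\Lambda$-algebra through $\ker w\subset\fk^*\to H_T^2(X)$ and the quantum product. The next lemma is the quantum version of a computation in \cite{AM,GL}.

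\begin{lemma}\label{lem:alg}
For $\lambda=(\beta,v)$, $D\in H_T^2(X)$ and $\xi\in\fk^*$,
\begin{align}
D*\sigma_\lambda&=(D_v)^v\sigma_\lambda+\sum_{\lambda\to\lambda'}\Big(D\cdot C+\frac{c\,w(D_v)}{w_v}\Big)\sigma_{\lambda'},\label{eq:chevD}\\
\xi*\sigma_\lambda&=\xi^v\sigma_\lambda+\frac{w(\xi)}{w_v}\sum_{\lambda\to\lambda'}c\,\sigma_{\lambda'}.\label{eq:chevxi}
\end{align}
Moreover $\{\sigma_\lambda\}$ is a $\Lambda$-basis of $QH_T^*(X)$.
\end{lemma}
\begin{proof}
The rule for $D=\omega_v$ reads $\omega_v*\sigma_\lambda=\sum c\,\sigma_{\lambda'}$. Substituting this in the definitions of $(D_v)^v$ and $\xi^v$ gives both formulas. By \eqref{eq:chevxi}, the $\Lambda$-span of the $\sigma_\lambda$ is stable under $\ft^*$, so it is the whole ring. The $\sigma_\lambda$ are independent because $\Lambda$ and $\Sym\ft^*$ have the same Hilbert series.
\end{proof}

\subsection{Fixed stable maps}
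The orbits of $\Tw$ in $\cX$ of dimension at most one correspond to those of $T$ in $X$. We may therefore use virtual localization \cite{GP} in the form given in \cite{LS}. Each component of a fixed stable map is either contracted to a fixed point or is an \emph{edge}. An edge covers a one-dimensional orbit closure, is totally ramified over the two fixed points, and has no special points other than these two \emph{ends}.

\begin{lemma}\label{lem:edge}
Let $\lambda=(\beta,v)$ be small, $\delta=\delta_\lambda$ and $\alpha\in R_v$. The edges in the direction $\alpha$ whose end over $v$ lies in $\cX_\delta$ are classified by the numbers $b>0$ with $m:=b+\delta w(\alpha)\in\Z$. Such an edge has $bw_v$ automorphisms. With $\lambda'=(\beta+mC,v')$, the pair $(\lambda,\lambda')$ is a step and the edge has degree $\bd_{\lambda'}-\bd_\lambda$.
\end{lemma}
\begin{proof}
Near $v$ the orbit closure is $[\C/\mu_{w_v}]$, where $\zeta$ acts by $\zeta^{w(\alpha)}$. Let $r$ be the order of $e^{-2\pi i\delta}$. Away from its other end, the edge is a map $[\C/\mu_r]\to[\C/\mu_{w_v}]$ given by $\tau\mapsto\tau^{rb}$ and $e^{2\pi i/r}\mapsto e^{-2\pi i\delta}$. Equivariance is the condition $m\in\Z$, and the map has a unique representable extension over the other end. An automorphism is a pair $(x,\zeta)\in\C^\times\times\mu_{w_v}$ with $x^{rb}=\zeta^{w(\alpha)}$, taken modulo $\mu_r$. There are $bw_v$ of them.

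If $\alpha>0$ then $m>0$. If $\alpha<0$ then $m>-1$, since $\lambda$ is small. So we have a step.

Let $\be$ be the degree of the edge. The class $[v]\in H_T^2(C)$ has degree $b$ on the edge, and $D|_C=D_{v'}+(D\cdot C)[v]$. Hence
\begin{equation}\label{eq:edgedeg}
\langle D,\be\rangle=|\be|\,w(D_{v'})+(D\cdot C)\,b .
\end{equation}
Adding \eqref{eq:d} gives $\langle D,\bd_\lambda+\be\rangle=D\cdot(\beta+mC)+(\delta+|\be|)w(D_{v'})$. The case $D=\omega_{v'}$ shows that $\delta+|\be|=\delta_{\lambda'}$. Thus $\bd_\lambda+\be=\bd_{\lambda'}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\lambda_i=(\beta_i,v_i)$, $1\le i\le k$, be indices, where $k\in\{1,2\}$. Let $f$ be a fixed stable map of genus zero and degree $\be$ with markings $p_0,\dots,p_k$. Put $\bd=\be+\sum_i\bd_{\lambda_i}$ and assume $|\bd|<\delta_0$. Suppose that $\Omega_{\delta_{\lambda_i},v_i}$ is nonzero at $p_i$ for $i\ge1$, and that $\check\Omega_{-|\bd|,u}$ is nonzero at $p_0$. Then:
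\begin{enumerate}
\item $\bd=\bd_\nu$ for a small index $\nu=(\beta,u)$.
\item If $k=1$ and $l(\nu)\le l(\lambda_1)+1$, then $\lambda_1\to\nu$, and $f$ is a single edge with $f(p_1)=v_1$ and $f(p_0)=u$.
\item If $k=2$ and $l(\nu)\le l(\lambda_1)+c_1(X)\cdot\beta_2$, then $\nu=(\beta_1+\beta_2,v_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root the domain at $p_0$. Let $p$ be a marking, a node or an end of an edge. Let $\bd_p$ be the degree of the part of the curve that $p$ separates from the root, plus the $\bd_{\lambda_i}$ for the markings in that part. Thus $\bd_{p_i}=\bd_{\lambda_i}$ for $i\ge1$, $\bd_{p_0}=\bd$, and $\bd_p=0$ at an end that is not a special point. Always $0\le|\bd_p|<\delta_0$. By \eqref{eq:RR} and the balancing of nodes, a point $p\ne p_0$ lies in the sector $\cX_{|\bd_p|}$ when viewed on the branch nearer the root.

We claim that $\bd_p=\bd_{\lambda_p}$ for an index $\lambda_p=(\beta_p,f(p))$, and argue by induction towards the root. At a non-special end take $\beta_p=0$. At $p_i$ take $\beta_p=\beta_i$, by Lemma \ref{lem:small}. Across a contracted component, the classes $\beta_p$ at the incoming points add up. Across an edge, $\lambda_p$ makes a step, by Lemma \ref{lem:edge}. This proves the claim. Applying Lemma \ref{lem:small} at $p_0$ gives (1), with $\beta=\beta_{p_0}$.

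Now follow the path from $p_1$ to $p_0$, and let $e$ be the number of edges on it. By Lemma \ref{lem:step}(1),
\[
l(\nu)-l(\lambda_1)\ \ge\ \big(l(f(p_1))-l(v_1)\big)+e+\sum_p c_1(X)\cdot\beta_p+\big(l(u)-l(f(p_0))\big).
\]
Here $p$ runs over the \emph{side points}, that is, the special points of the contracted components on the path through which the path does not pass. Since $f(p_1)\ge v_1$ and $f(p_0)\le u$, all terms on the right are non-negative.

If $k=1$, the part cut off by a side point has no markings, so it contains an edge. Then $\beta_p\neq0$ and $c_1(X)\cdot\beta_p\ge2$. Under the hypothesis of (2) there are therefore no side points, and by stability no contracted components. So $e=1$ and all the inequalities are equalities, which gives (2).

If $k=2$, one side point $p$ equals $p_2$ or cuts it off, and $\beta_p-\beta_2$ is effective or zero. The hypothesis of (3) forces $\beta_p=\beta_2$ and the vanishing of all other terms. This gives (3).
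\end{proof}

\subsection{The weighted rule}
\begin{proposition}\label{prop:chev}
For every index $\lambda=(\beta,v)$ and every $D\in H^2_{\Tw}(\cX)$,
\[
D*S_\lambda\equiv(D_v)^vS_\lambda+\sum_{\lambda\to\lambda'}\Big(D\cdot C+\frac{c\,w(D_v)}{w_v}\Big)S_{\lambda'}\pmod{\cA_{\ge\delta_0}}.
\]
\end{proposition}
\begin{proof}
If $\lambda$ is not small, both sides vanish by Lemma \ref{lem:step}(2). So let $\lambda$ be small and put $\delta=\delta_\lambda$.

Maps of degree zero give the cup product with $D$ on the component of $\cX_\delta$ through $v$. This is computed by the classical part of \eqref{eq:chevD} for the flag variety $F$. By Lemmas \ref{lem:small} and \ref{lem:step}(2), the Bruhat covers of $v$ in $F$ are exactly the arrows with $\delta_{\lambda'}=\delta$. This accounts for the first term and for these arrows.

By \eqref{eq:gw} and the divisor equation, every remaining coefficient has the form
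\begin{equation}\label{eq:two}
w_u\,\langle D,\be\rangle\,\langle\Omega_{\delta,v},\check\Omega_{-\delta',u}\rangle_{0,2,\be},\qquad \delta<\delta'=\delta+|\be|<\delta_0 .
\end{equation}
Suppose that it is nonzero. By localization and Lemma \ref{lem:tree}(1), it is the coefficient of $S_{\lambda'}$ for a small index $\lambda'$. It is a polynomial of degree $l(\lambda)+1-l(\lambda')$, so $\lambda\to\lambda'$ by Lemma \ref{lem:tree}(2).

Conversely, fix an arrow $\lambda\to\lambda'$ with $\delta<\delta'=\delta_{\lambda'}<\delta_0$, and take $u=v'$ and $\be=\bd_{\lambda'}-\bd_\lambda$. By Lemmas \ref{lem:edge} and \ref{lem:tree}(2), exactly one fixed map $f$ contributes to \eqref{eq:two}. By \eqref{eq:diff} it is the edge with $b=|\be|w_{v'}/c$. Its virtual tangent space is
\[
\sum_j\big(H^0(f^*N_j)-H^1(f^*N_j)\big)-\C,
\]
where the last term is the infinitesimal rotation of the domain.

By \eqref{eq:d}, $f^*N_j$ has degree $mn_j-\delta w(\gamma_j)+\delta'w(\gamma_j')$. Subtracting the two ages, we find that its push-forward to the coarse curve $\PP^1$ has degree
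\[
mn_j+\lfloor-\delta w(\gamma_j)\rfloor+\lfloor\delta'w(\gamma'_j)\rfloor .
\]
The two insertions restrict to
\[
\prod_{\gamma_j>0,\ \delta w(\gamma_j)=0}(\gamma_j)^v\qquad\text{and}\qquad\prod_{\gamma'_j<0,\ \delta'w(\gamma'_j)=0}(\gamma'_j)^{v'} .
\]
Each factor is the weight of the fibre of one push-forward at one end. Cancelling it against the Euler class of the virtual normal bundle amounts to twisting that push-forward down by that end. Since $\delta,\delta'<\delta_0$, the twisted line bundles have exactly the degrees $k_j$ of \eqref{eq:k}.

By Lemma \ref{lem:step}(1), those with $j\ne0$ have no cohomology. The one with $j=0$ has a single section, which is the infinitesimal rotation. So the insertions cancel the Euler class exactly, and the two-point invariant is $1/|\mathrm{Aut}f|=1/(bw_v)$. Using \eqref{eq:edgedeg}, the coefficient \eqref{eq:two} equals
\[
\frac{c\,w(D_{v'})+(D\cdot C)\,w_{v'}}{w_v}=D\cdot C+\frac{c\,w(D_v)}{w_v}.\qedhere
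\]
\end{proof}

\section{Comparison of the Quantum Cohomology Rings}\label{sec:comp}

\subsection{Small degrees}
We follow the principle, used in \cite{KT,Mi2}, that an equivariant Chevalley rule determines the product. Here one more step is needed, because $Q^\beta$ corresponds to a class on a sector and not to a scalar.

\begin{lemma}\label{lem:shift}
We have $S_{(\beta,\id)}*S_{(\beta',v)}\equiv S_{(\beta+\beta',v)}$ modulo $\cA_{\ge\delta_0}$.
\end{lemma}
\begin{proof}
Note that $w_{\id}\ge w_v$, because $\omega_{\id}-\omega_v$ is a sum of positive roots. So if $(\beta+\beta',v)$ is small, the indices of both factors are small. We may therefore assume the latter.

The product then has degree $l(\beta',v)+c_1(X)\cdot\beta$. By localization and Lemma \ref{lem:tree}(1),(3), it is congruent to $x_vS_{(\beta+\beta',v)}$ with $x_v\in\Q$. We show by induction on $l(v)$ that $x_v=1$ when $(\beta+\beta',v)$ is small.

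The coefficient $x_{\id}$ comes from maps of degree zero. In \eqref{eq:CR} at $\id$, both classes restrict to $1$. All exponents vanish, since $R_{\id}$ consists of negative roots and the total degree is less than $\delta_0$. So $x_{\id}=1$.

Now let $v$ cover $u$ in the Bruhat order. By Lemma \ref{lem:step}(2), $(\beta+\beta',u)$ is small. Compare the coefficients of $S_{(\beta+\beta',v)}$ in
\[
s*\big(S_{(\beta,\id)}*S_{(\beta',u)}\big)=S_{(\beta,\id)}*\big(s*S_{(\beta',u)}\big).
\]
By Proposition \ref{prop:chev} and \eqref{eq:chevxi}, they are $x_uc/w_u$ and $x_vc/w_u$. Hence $x_v=x_u=1$.
\end{proof}

\begin{theorem}\label{thm:small}
The $\Lambda$-linear map $\Psi:QH_T^*(X)\to\cA/\cA_{\ge\delta_0}$ with $\Psi(\sigma_\lambda)=S_\lambda$ is a ring homomorphism.
\end{theorem}
\begin{proof}
It suffices to prove this modulo $\cA_{\ge\delta}$ for each finite $\delta\le\delta_0$. The elements $x$ such that $\Psi(x*y)=\Psi(x)*\Psi(y)$ for all $y$ form a $\Lambda$-subalgebra $\mathcal B$. It contains $s$ by Lemma \ref{lem:alg} and Proposition \ref{prop:chev}, and it contains every $Q^\beta$ by Lemma \ref{lem:shift}. Let $J$ be the ideal generated by the $Q^\beta$ with $\beta\ne0$. A power of $J$ is killed by $\Psi$, and so lies in $\mathcal B$.

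On the algebra $(QH_T^*(X)/J)\otimes_\Lambda\F$, the element $s$ acts triangularly by \eqref{eq:chevxi}. Its eigenvalues $s^v=s-\omega_v/w_v$ are distinct, so $s$ generates this algebra. By induction on the power of $J$, we get $\mathcal B\otimes\F=QH_T^*(X)\otimes\F$. The target of $\Psi$ has no $\Lambda$-torsion, so $\Psi$ is multiplicative.
\end{proof}

\subsection{All degrees}\label{ss:all}
Suppose in this subsection that the root system is irreducible, that $P$ is maximal, and that $z$ generates $H^2(X;\Z)$. Indices are then pairs $(k,v)$ with $k\in\Z_{\ge0}$, and we identify $\bd$ with $|\bd|$. Write $c_1(X)=hz$ in $H^2(X)$.

The weight $h\omega_v+\sum_{\gamma\in R_v}\gamma$ does not depend on $v$. So neither does
\[
\kappa=hw_v+\sum_{\gamma\in R_v}w(\gamma),
\]
and $\kappa=\deg q$ by \eqref{eq:d}. Each $T$-stable curve has opposite weights at its two fixed points, so averaging over $v$ shows $\kappa>0$. It follows that
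\[
\cA=\bigoplus_{\delta\ge0}q^\delta H^*_{\Tw}(\cX_\delta)=\bigoplus_\lambda\Lambda S_\lambda .
\]
When $\lambda$ is not small, $\deg S_\lambda$ may differ from $l(\lambda)$. The next lemma shows that the degrees are only permuted.

\begin{lemma}\label{lem:hilb}
We have $\sum_\lambda t^{\deg S_\lambda}=\sum_\lambda t^{l(\lambda)}$. In particular, $\cA_{>0}$ vanishes in degrees less than $h$ and is one-dimensional in degree $h$.
\end{lemma}
\begin{proof}
For real $\delta\ge0$ put $\Theta(\delta)=\sum_vt^{n_v(\delta)}$, where
\[
n_v(\delta)=h\lceil\delta w_v\rceil+\sum_{\gamma\in R_v}\lceil\delta w(\gamma)\rceil+\#\{\gamma\in R_v:\gamma>0,\ \delta w(\gamma)\in\Z\}.
\]
This is a step function, and $n_v(\delta)\ge\kappa\delta$. By \eqref{eq:deg}, $n_v(k/w_v)=\deg S_{(k,v)}$.

Fix $\delta$ and a component $F$ of $X^g$, where $g=\chi(e^{-2\pi i\delta})$. For $v\in F$, the first two terms of $n_v(\delta)$ add up to
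\[
n_F=\kappa\delta+h\{-\delta w_v\}+\sum_{\gamma\in R_v}\{-\delta w(\gamma)\}.
\]
This does not depend on $v$, since the eigenvalues of $g$ on an equivariant bundle are constant along $F$. The third term counts the positive weights of $T_vF$. So $F$ contributes $t^{n_F}P_F(t)$ to $\Theta(\delta)$, where $P_F$ is its Poincar\'e polynomial.

Replace $\delta$ by $\delta\pm\varepsilon$ with $\varepsilon>0$ sufficiently small. Then we count instead the weights $\gamma$ of $T_vF$ with $\pm w(\gamma)>0$, or with $w(\gamma)=0$ and $\gamma>0$. This is another system of positive roots, so the Bruhat decomposition of $F$ gives $P_F$ again. The only other change is that $h\lceil\delta w_v\rceil$ increases by $h$ when the sign is $+$ and $\delta w_v\in\Z$. Therefore $\Theta$ is left continuous, and
\[
\Theta(\delta)-\Theta(\delta+\varepsilon)=(1-t^h)\sum_{\delta_\lambda=\delta}t^{\deg S_\lambda}.
\]
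Summing over all $\delta\ge0$ gives $\sum_vt^{l(v)}=\Theta(0)=(1-t^h)\sum_\lambda t^{\deg S_\lambda}$.
\end{proof}

We say that we are in the \emph{minuscule case} if moreover $G$ is simply laced and $\omega$ is minuscule. Then $h$ is the Coxeter number \cite{CMP}. Let $f_1,\dots,f_r$ be homogeneous generators of $(\Sym\ft^*)^W$, where $r=\dim T$, ordered so that $\deg f_r=h$ and $\deg f_i<h$ for $i<r$. Put $\rho_i=f_i\otimes1-1\otimes f_i$ and
\[
\cR=\big(\Sym\ft^*\otimes(\Sym\ft^*)^{W_P}\big)/(\rho_1,\dots,\rho_{r-1}).
\]
Borel's presentation is $H_T^*(X)=\cR/(\rho_r)$. The basic invariants of the proper parabolic subgroup $W_P$ have degrees less than $h$. So $\cR$ has all its generators and relations in degrees less than $h$.

\begin{lemma}\label{lem:domain}
The ring $\cR$ is an integral domain.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. Let $\pi=(f_1,\dots,f_{r-1}):\ft_\C\to\C^{r-1}$. Since $\cR$ embeds in the coordinate ring of the scheme $Y=\{(x,y):\pi(x)=\pi(y)\}$, it suffices to show that $Y$ is integral. It is a cone and a complete intersection of dimension $r+1$.

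At a singular point of $Y$, both $x$ and $y$ lie in the critical set $\Sigma$ of $\pi$. By Kostant \cite[\S9]{Kos}, the nonzero points of $\pi^{-1}(0)$ are regular elements of $\ft_\C$. At a regular element $df_1,\dots,df_r$ are independent, so $\Sigma\cap\pi^{-1}(0)\subset\{0\}$. By homogeneity $\pi|_\Sigma$ is finite, and by generic smoothness it is not dominant. So the singular locus of $Y$ has dimension at most $r-2$. By Serre's criterion $Y$ is normal. Being connected, it is integral.
\end{proof}

\begin{theorem}\label{thm:all}
In the minuscule case there is a unique homomorphism of graded rings $\widehat\Psi:QH_T^*(X)\to\cA$ that lifts the identification \eqref{eq:classical}. It is an isomorphism of $\Lambda$-algebras, it reduces to $\Psi$ modulo $\cA_{\ge\delta_0}$, and $\widehat\Psi(Q)=S_{(1,\id)}$.
\end{theorem}
\begin{proof}
We start with the degree argument of Siebert--Tian \cite{ST}. Both $QH_T^*(X)$ and $\cA$ surject onto $H_T^*(X)$ with kernel in degrees at least $h$. For $\cA$ this is Lemma \ref{lem:hilb}. Hence $\cR\to H_T^*(X)$ lifts uniquely to graded ring homomorphisms
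\[
\varphi:\cR\to QH_T^*(X),\qquad\varphi_{\mathrm w}:\cR\to\cA .
\]

The map $\varphi$ is an isomorphism; compare \cite{CMP}. Indeed, $\varphi(\rho_r)$ is a rational multiple of $Q$. If it were zero, $\varphi$ would factor through $H_T^*(X)$ and $z$ would be nilpotent in $QH^*(X)$. This is impossible, because a quantum product of Schubert classes is nonzero \cite{FW} and has non-negative coefficients. So $Q$ is in the image and $\varphi$ is onto. Since $\rho_r$ is not a zero divisor, the two rings have the same Hilbert series, and $\varphi$ is bijective.

Put $\widehat\Psi=\varphi_{\mathrm w}\varphi^{-1}$. It is the identity in degrees less than $h$, and these generate $QH_T^*(X)$. So it is unique and $\Lambda$-linear, and by Theorem \ref{thm:small} it reduces to $\Psi$.

Let $\theta$ be the highest root. Then $w(\theta)=w_{\id}-w_{s_\theta}<w_{\id}$, so $(1,\id)$ is small. Hence $S_{(1,\id)}$ spans the degree $h$ part of $\cA_{>0}$, which contains $\widehat\Psi(Q)$. Reducing modulo $\cA_{\ge\delta_0}$ gives $\widehat\Psi(Q)=S_{(1,\id)}$.

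By \eqref{eq:CR} at $\id$, the element $\widehat\Psi(Q)^k\in\cA_{\ge k/w_{\id}}$ has a nonzero coefficient of $q^{k/w_{\id}}$. So $\widehat\Psi$ is injective on $\Lambda[Q]$. By Lemmas \ref{lem:alg} and \ref{lem:domain}, $QH_T^*(X)$ is a domain that is finite over $\Lambda[Q]$. Every nonzero ideal therefore meets $\Lambda[Q]$ nontrivially, and $\widehat\Psi$ is injective. It is surjective by Lemma \ref{lem:hilb}.
\end{proof}

\subsection{A presentation for weighted Grassmannians}
Let $\mathcal U$ and $\mathcal V$ be the tautological subbundle and quotient bundle on $\Gr(d,n)$. Put $p(t)=\sum_jc^T_j(\mathcal U)t^{d-j}$ and $\bar p(t)=\sum_jc_j^T(\mathcal V)t^{n-d-j}$. By \cite{Kim}, their coefficients generate $QH_T^*(\Gr(d,n))$ over $\Q[y_1,\dots,y_n,Q]$, with the relations
\begin{equation}\label{eq:whitney}
p(t)\,\bar p(t)=\prod_{i=1}^n(t+y_i)+(-1)^dQ .
\end{equation}

\begin{corollary}\label{cor:pres}
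Through $\widehat\Psi$, the ring $\cA$ of $\wGr(d,n)$ has the same presentation. Its Novikov variable is $q=Q^a\prod_iE_i^{w_i}$, where $E_i=(-1)^dp(-y_i)$.
\end{corollary}
\begin{proof}
Only the formula for $q$ needs proof. Put $q'=Q^a\prod_iE_i^{w_i}$ and $\cA_\F=\cA\otimes_\Lambda\F$. We have $\cA_\F/(Q)=\prod_v\F$. So the local ring of $\cA_\F$ at the maximal ideal $\mathfrak m_v$ corresponding to $v$ is a discrete valuation ring with uniformizer $Q$.

The filtration by the ideals $\cA_{\ge\delta}$ has the quotients
\[
H^*_{\Tw}(\cX_\delta)\otimes\F=\bigoplus_{v\,:\,\delta w_v\in\Z}\cA_\F/\mathfrak m_v .
\]
Since $q\cA=\cA_{\ge1}$, the element $q$ has order $w_v$ at $\mathfrak m_v$ and lies in no other maximal ideal.

By \eqref{eq:whitney}, $Q=E_i\,\bar p(-y_i)$. If $i\notin v$, then $E_i$ is a unit at $\mathfrak m_v$ with residue $\prod_{j\in v}(y_i-y_j)^v$. If $i\in v$, then $\bar p(-y_i)$ is a unit with residue $\prod_{j\notin v}(y_j-y_i)^v$. Thus $q'$ also has order $w_v$, and
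\[
q'/Q^{w_v}\equiv\prod_{\gamma\in R_v}(\gamma^v)^{w(\gamma)}\pmod{\mathfrak m_v}.
\]
It follows that $q'\in q\cA_\F$. As $\cA/q\cA$ is free over $\Lambda$, in fact $q'\in q\cA$. Both $q$ and $q'$ have degree $\kappa=na+d\sum_iw_i$, so $q'/q\in\Q$.

Finally, $0\le-w(\gamma)<w_{\id}$ for $\gamma\in R_{\id}$. So \eqref{eq:CR} shows that $Q^{w_{\id}}/q$ has residue $\prod_{\gamma\in R_{\id}}(\gamma^{\id})^{-w(\gamma)}$ at $\mathfrak m_{\id}$. Hence $q'=q$.
\end{proof}

For $d=1$ this reads $q=\prod_i(z+y_i)^{a+w_i}$, the equivariant form of the relation in \cite[Corollary 1.2]{CCLT}.

\section{Structure Constants and Positivity}\label{sec:pos}

\subsection{Equivariant quantum structure constants}
We return to an arbitrary weighted flag variety. Mihalcea's positivity theorem \cite{Mi1} says that in $QH_T^*(X)$ we can write
\begin{equation}\label{eq:input}
\sigma_\lambda*\sigma_\mu=\sum_\eta\sum_{I=(\gamma_1,\dots,\gamma_k)}c(\lambda,\mu,\eta;I)\,\gamma_1\cdots\gamma_k\,\sigma_\eta,\qquad c(\lambda,\mu,\eta;I)\ge0,
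\end{equation}
where $I$ runs over sequences of positive roots. Fix any such expression. For Grassmannians, Buch's rule \cite{Bu} provides one in which $c(\lambda,\mu,\eta;I)$ counts equivariant two-step puzzles.

For a positive root $\gamma$ and an index $\eta=(\beta,v)$, put
\[
M_\gamma(\eta,\eta')=
\begin{cases}
\gamma^v&\text{if }\eta'=\eta,\\
c\,w(\gamma)/w_v&\text{if }\eta\to\eta',\\
0&\text{otherwise.}
\end{cases}
\]
For Grassmannians $c=1$. An arrow then either replaces an element $i+1$ of $v$ by $i$, or replaces $1$ by $n$ and raises $\beta$ by one. Define
\begin{equation}\label{eq:formula}
\wc_{\lambda\mu}^\nu=\sum_\eta\ \sum_{I=(\gamma_1,\dots,\gamma_k)}c(\lambda,\mu,\eta;I)\sum_{\eta=\eta_0,\eta_1,\dots,\eta_k=\nu}\ \prod_{j=1}^kM_{\gamma_j}(\eta_{j-1},\eta_j).
\end{equation}

\begin{theorem}\label{thm:main}
For every weighted flag variety and all indices $\lambda,\mu$,
\[
S_\lambda*S_\mu\equiv\sum_{\nu\ \mathrm{small}}\wc_{\lambda\mu}^\nu\,S_\nu\pmod{\cA_{\ge\delta_0}}.
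\]
In the minuscule case, the elements $\widehat S_\lambda=\widehat\Psi(\sigma_\lambda)$ form a $\Lambda$-basis of $\cA$. They satisfy $\widehat S_\lambda\equiv S_\lambda$ modulo $\cA_{\ge\delta_0}$, and
\[
\widehat S_\lambda*\widehat S_\mu=\sum_\nu\wc_{\lambda\mu}^\nu\,\widehat S_\nu .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:chevxi}, $M_\gamma$ is the matrix of multiplication by $\gamma$ in the $\Lambda$-basis $\{\sigma_\eta\}$. So \eqref{eq:input} becomes $\sigma_\lambda*\sigma_\mu=\sum_\nu\wc_{\lambda\mu}^\nu*\sigma_\nu$. Now apply Theorems \ref{thm:small} and \ref{thm:all}.
\end{proof}

\subsection{Positivity}
\begin{theorem}\label{thm:pos}
Each $\wc_{\lambda\mu}^\nu$ is a non-negative combination of products of weighted roots $\gamma^v$ with $\gamma>0$. In particular, it is a polynomial in the $\wu_i$ with non-negative coefficients.
\end{theorem}
\begin{proof}
The first claim is visible in \eqref{eq:formula}, since $w(\gamma)\ge0$. For the second we argue as in \cite{AM,GL}. The map $\xi\mapsto\xi^{\id}$ fixes $\ker w$ and kills $\omega_{\id}$. Applying it to $\gamma^v$ gives
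\begin{equation}\label{eq:move}
\gamma^v=\gamma^{\id}+\frac{w(\gamma)}{w_v}\,(\omega-v\omega)^{\id}.
\end{equation}
Both $\gamma$ and $\omega-v\omega$ are sums of simple roots.
\end{proof}

\begin{remark}
If the curve classes of $\lambda,\mu,\nu$ are zero, then $\nu$ is small for all weights and the walks in \eqref{eq:formula} satisfy $\lambda,\mu\le\eta_j\le\nu$. We recover the formula and the positivity of \cite{AM}. Starting from an expression \eqref{eq:input} with distinct roots in each $I$, we recover \cite[Theorem 1.1]{GL}.
\end{remark}

\begin{remark}
For $\wGr(d,n)$, the ideal $\cA_{\ge\delta_0}$ lies in degrees at least $\kappa\delta_0$. So if $na+d\sum_iw_i>2d(n-d)(w_n-w_1)$, the first formula of Theorem \ref{thm:main} gives the whole quantum product $S_u*S_v$ of any two weighted Schubert classes. For fixed $w_1,\dots,w_n$ this holds for all large $a$.
\end{remark}

\begin{proposition}\label{prop:sharp}
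Let $X$ be as at the start of \S\ref{ss:all}, for instance a Grassmannian. All structure constants of the basis $\{S_\lambda\}$ have non-negative coefficients in the $\wu_i$ if and only if $\delta_0=\infty$. If $\delta_0<\infty$, a negative coefficient occurs at some $S_\nu$ with $\delta_\nu=1$. In particular, when $\max_\alpha w(\alpha)=1$, positivity fails at $\delta_\nu=\delta_0$.
\end{proposition}
\begin{proof}
If $\delta_0=\infty$, apply Theorems \ref{thm:main} and \ref{thm:pos}. Otherwise let $v_0$ be the maximal fixed point. Then $1\le w_{v_0}<w_{\id}$, so $v_0\notin\cX_{1/w_{\id}}$. Let $\phi=\sum_ux_uS_u$, with $x_u\in\Lambda$, be the coefficient of $q^1$ in $S_{(1,\id)}*S_{(w_{\id}-1,\id)}$. Thus $x_u$ is the structure constant at $S_{(w_u,u)}=qS_u$.

The class $\phi$ is a Chen--Ruan product. By \eqref{eq:CR}, $\phi|_{\id}\ne0$ and $\phi|_{v_0}=0$. By Billey's formula \cite{Bi}, each $\sigma_u|_{v_0}$ is a nonzero polynomial in the simple roots with non-negative coefficients. By \eqref{eq:move}, the same is true of $S_u|_{v_0}$ in the $\wu_i$. Since $\sum_ux_uS_u|_{v_0}=0$ and the $x_u$ are not all zero, one of them has a negative coefficient.
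\end{proof}

\subsection{Examples}
\begin{example}[$\wGr(2,4)$]
We have $\sigma_{23}*\sigma_{14}=(y_4-y_1)\sigma_{13}+Q$. The arrows from $(0,13)$ end at $(0,12)$ and $(1,34)$. Since $1+(w_4-w_1)/w_{13}=w_{34}/w_{13}$, formula \eqref{eq:formula} gives
\[
S_{23}*S_{14}=(y_4-y_1)^{v}\,S_{13}+\frac{w_4-w_1}{w_{13}}\,S_{12}+\frac{w_{34}}{w_{13}}\,S_{(1,34)},\qquad v=13 .
\]
This is exact for all weights, because $\cA_{\ge\delta_0}$ vanishes in degree $4$ by Lemma \ref{lem:hilb}. The first two terms are the product computed in \cite{AM}.
\end{example}

\begin{example}[Failure with untwisted insertions]
Take $d=1$, $n=4$, $w=(0,0,0,1)$ and $a=1$. Then $\cX=\PP(1,1,1,2)$ and $\delta_0=1$. Put $z_i=z+y_i$. In the presentation of Corollary \ref{cor:pres},
\[
S_{3}=z_4,\qquad S_{1}=z_2z_3z_4,\qquad S_{(1,\id)}=z_1z_2z_3z_4,\qquad q=z_1z_2z_3z_4^2 .
\]
The parameters are $\wu_1=z_2-z_1$, $\wu_2=z_3-z_2$ and $\wu_3=\frac12z_4-z_3$. Expanding gives
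\begin{align*}
S_1*S_1={}&2\,\wu_1(\wu_1+\wu_2)\big((\wu_1+\wu_2+\wu_3)S_1+S_{(1,\id)}\big)\\
&+(\wu_1-\wu_3)\,q+\tfrac12\,qS_3 .
\end{align*}
The terms of Novikov degree $0$ and $\frac12$ are positive. The coefficient $\wu_1-\wu_3$ occurs in degree exactly $\delta_0$.
\end{example}

\begin{example}[Non-equivariant failure]
Take $d=2$ with the same $n$, $w$ and $a$. By Corollary \ref{cor:pres}, $q=QE_4$, and so
\[
Q^2=q\,\bar p(-y_4)=q\big(\sigma_{14}-(y_4-y_1)\sigma_{24}+(y_4-y_1)(y_4-y_2)\big).
\]
Apply \eqref{eq:chevxi} and set the elements of $\ker w$ equal to zero. In the non-equivariant quantum cohomology of $\wGr(2,4)$ we obtain
\[
S_{(1,34)}*S_{(1,34)}=\tfrac34\,qS_{14}-\tfrac14\,qS_{23}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} H. Abe and T. Matsumura, \emph{Equivariant cohomology of weighted Grassmannians and weighted Schubert classes}, Int. Math. Res. Not. (2015); arXiv:1207.2216.

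\bibitem{AGV} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem{ANQ} H. Azam, S. Nazir and M. I. Qureshi, \emph{The equivariant cohomology of weighted flag orbifolds}, arXiv:1711.03375.

\bibitem{Bi} S. Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999).

\bibitem{Bra} K. Brahma, \emph{Twisted factorial Grothendieck polynomials and equivariant $K$-theory of weighted Grassmann orbifolds}, arXiv:2604.07352.

\bibitem{BS} K. Brahma and S. Sarkar, \emph{Integral generalized equivariant cohomologies of weighted Grassmann orbifolds}, arXiv:2104.10374.

\bibitem{Bu} A. S. Buch, \emph{Mutations of puzzles and equivariant cohomology of two-step flag varieties}, Ann. of Math. 182 (2015).

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, arXiv:math/0607492; part III, arXiv:0710.1224.

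\bibitem{CCLT} T. Coates, A. Corti, Y.-P. Lee and H.-H. Tseng, \emph{The quantum orbifold cohomology of weighted projective spaces}, Acta Math. 202 (2009), 139--193.

\bibitem{CR} A. Corti and M. Reid, \emph{Weighted Grassmannians}, in: Algebraic Geometry, de Gruyter, Berlin, 2002.

\bibitem{FW} W. Fulton and C. Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem{GHK} R. Goldin, T. Holm and A. Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. 139 (2007).

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{Gra} W. Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. 109 (2001).

\bibitem{GL} W. Graham and S. J. Larson, \emph{Positivity in weighted flag varieties}, arXiv:2412.20863.

\bibitem{Kim} B. Kim, \emph{On equivariant quantum cohomology}, Int. Math. Res. Not. (1996).

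\bibitem{KT} A. Knutson and T. Tao, \emph{Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. 119 (2003).

\bibitem{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem{LS} C.-C. M. Liu and A. Sheshmani, \emph{Stacky GKM graphs and orbifold Gromov--Witten theory}, arXiv:1807.05697.

\bibitem{Mi1} L. C. Mihalcea, \emph{Positivity in equivariant quantum Schubert calculus}, Amer. J. Math. 128 (2006).

\bibitem{Mi2} L. C. Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007).

\bibitem{ST} B. Siebert and G. Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. 1 (1997).

\end{thebibliography}

\end{document}
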